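\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[A short proof of wave decay for BV coefficients]{A short proof of exponential decay for one dimensional waves with coefficients of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Datchev and Shapiro showed that a one dimensional wave with compactly supported data converges locally to an explicit constant, at an exponential rate, when the coefficients have bounded variation (BV), have positive lower bounds, and are constant near infinity. We give an elementary proof of their theorem, which also yields an explicit rate. It rests on one multiplier identity, with a monotone weight that is never differentiated.
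\end{abstract}

\maketitle

\section{Introduction and statement of results} \label{s:intro}

The subject of this note is the long time behavior of the solution to
\begin{equation} \label{e:wave}
\begin{cases}
\beta(x) \partial_t^2 w - \partial_x (\alpha(x) \partial_x w) = 0, \qquad (x,t) \in \R \times (0, \infty), \\
w(\cdot,0) = w_0, \qquad \partial_t w(\cdot,0) = w_1, \\
\supp w_0, \, \supp w_1 \subseteq (-R,R).
\end{cases}
\end{equation}
Throughout, $\alpha, \beta : \R \to (0,\infty)$ are functions of bounded variation (BV) such that, for some positive constants $\alpha_0$, $\beta_0$, $R_0$,
\begin{equation} \label{e:hyp}
\inf_\R \alpha > 0, \qquad \inf_\R \beta > 0, \qquad (\alpha(x), \beta(x)) = (\alpha_0, \beta_0) \quad \text{when } |x| \ge R_0.
\end{equation}

Solutions are understood in the following sense. On $\mathcal H := L^2(\R; \beta\, dx)$, let
\[
Hu := -\beta^{-1} \partial_x (\alpha \partial_x u), \qquad \D(H) := \{u : u, \, \partial_x u \in L^2(\R) \cap L^\infty(\R), \ \partial_x(\alpha \partial_x u) \in L^2(\R)\}.
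\]
This operator is nonnegative and self-adjoint, and $\D(H^{1/2}) = H^1(\R)$ with equivalent norms; Appendix \ref{s:domain} recalls the standard argument. For $w_0 \in \D(H)$ and $w_1 \in \D(H^{1/2})$, the solution of \eqref{e:wave} is
\begin{equation} \label{e:soln}
w(\cdot, t) = \cos(t H^{1/2}) w_0 + \frac{\sin(tH^{1/2})}{H^{1/2}} w_1.
\end{equation}

Our goal is a short proof of the main result of Datchev and Shapiro \cite{ds}.

\begin{theorem}[{\cite[Theorem 1.1]{ds}}] \label{t:main}
Let $\alpha$ and $\beta$ be BV functions obeying \eqref{e:hyp}, and let $R, R_1 > 0$. There are $C, c > 0$ such that, for all $w_0 \in \D(H)$ and $w_1 \in \D(H^{1/2})$ supported in $(-R,R)$, and all $t > 0$, the solution \eqref{e:soln} satisfies
\begin{equation} \label{e:led}
\| w(\cdot, t) - w_\infty \|_{H^1(-R_1,R_1)} + \|\partial_t w(\cdot, t) \|_{L^2(-R_1,R_1)} \le C e^{-ct} \big(\| w_0\|_{H^1(\R)} + \|w_1\|_{L^2(\R)}\big),
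\end{equation}
where
\begin{equation} \label{e:winfty}
w_\infty := \frac{1}{2(\alpha_0 \beta_0)^{1/2}}\int_{\R} \beta w_1 \, dx.
\end{equation}
\end{theorem}

The theorem was first obtained for Lipschitz coefficients, by Arnold, Geevers, Perugia, and Ponomarev \cite{agpp}. They restrict $w$ to a bounded interval, where it obeys outgoing boundary conditions, and show that a weighted energy decays. Their weights solve a system of ODEs involving the supremum of the derivative of $\log(\alpha\beta)$, so they are not available for BV coefficients. The proof in \cite{ds} goes instead through a semiclassical resolvent estimate, meromorphic continuation, and contour deformation. See \cite{ls} for the same approach to measure potentials.

Another route to energy decay is to combine the outgoing conditions with the theory of boundary stabilization, where BV coefficients have long been treated by sidewise energy estimates \cite{cz, fz}. A result general enough for this purpose is \cite[Theorem 3.5]{sc}. It is proved there by mollifying the coefficients, establishing sidewise estimates uniformly, and passing to the limit. It is proved again in \cite{tw}, from bounds on fundamental matrices and the Gearhart--Pr\"uss theorem.

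We use none of these results, and obtain Theorem \ref{t:main} from a direct estimate of the local energy. Fix $L > \max\{R, R_0, R_1\}$ and put $I := [-L,L]$. For $x \in I$, define the impedance, the travel time, and the total variation of the logarithm of the impedance by
\begin{equation} \label{e:defs}
z(x) := (\alpha(x)\beta(x))^{1/2}, \qquad \tau(x) := \int_{-L}^x (\beta/\alpha)^{1/2} \, dy, \qquad V(x) := \operatorname{Var}_{[-L,x]} (\log z).
\end{equation}
Note that $V(L) < \infty$, because the logarithm is Lipschitz on the ranges of $\alpha$ and $\beta$. Our weight and its maximum value are
\begin{equation} \label{e:weight}
m(x) := \tau(x) e^{V(x)}, \qquad K := m(L) > 0.
\end{equation}

\begin{theorem} \label{t:energy}
In the setting of Theorem \ref{t:main}, let $E(t) := \frac12 \int_I \big(\beta |\partial_t w|^2 + \alpha |\partial_x w|^2\big) dx$. Then
\begin{equation} \label{e:energy}
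E(t) \le 3 e^{-t/(3K)} E(0), \qquad t \ge 0.
\end{equation}
\end{theorem}

Section \ref{s:bv} contains the one inequality about $m$ that we need. In Section \ref{s:energy} we insert it into a multiplier identity to prove Theorem \ref{t:energy}. In Section \ref{s:decay} a conservation law identifies $w_\infty$ and gives Theorem \ref{t:main}, with $c = 1/(6K)$.

This plan is that of \cite{agpp}, and our functional \eqref{e:F} is one of their weighted energies, with weights proportional to $2K \pm m$. Multipliers of this kind go back to Morawetz \cite{mo}, and adding a multiplier term to the energy is a standard device in stabilization \cite{kz, mm}. Factors exponential in the variation occur in the sidewise estimates cited above, in the Helmholtz multiplier of Graham and Sauter \cite[Section 5]{gs}, and in the weight of \cite[Section 3]{ds}. The simplification offered here is that, with the choice \eqref{e:weight}, it is enough to know that $e^V z$ and $e^V/z$ are monotone. As a result the proof needs no resolvents, no smoothing of the coefficients, no product or chain rule for BV functions, and no separate treatment of jumps.

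\section{An inequality for the BV weight} \label{s:bv}

From now on a prime stands for $\partial_x$, a dot stands for $\partial_t$, and $z_0 := (\alpha_0\beta_0)^{1/2} = z(\pm L)$. The next lemma takes the place of integration by parts.

\begin{lemma} \label{l:bv}
If $f : I \to [0,\infty)$ is absolutely continuous, then
\begin{equation} \label{e:bv}
\int_I m z f' \, dx \le K z_0 f(L) - \int_I \beta f \, dx, \qquad \int_I \frac{m}{z} f' \, dx \le \frac{K}{z_0} f(L) - \int_I \frac{f}{\alpha} \, dx.
\end{equation}
\end{lemma}

\begin{proof}
Fix a sign and let $g := e^V z^{\pm 1}$. For $x < y$ we have $|\log z(y) - \log z(x)| \le V(y) - V(x)$, so $g$ is nondecreasing. Hence, for $0 < s < g(L)$, the set $\{x \in I : g(x) > s\}$ is an interval with endpoints $x_s$ and $L$, for some $x_s \le L$. Write $g(x) = \int_0^{g(x)} ds$. Since $\tau f$ is absolutely continuous and nonnegative, Fubini's theorem gives the following form of the second mean value theorem:
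\[
\int_I g \, (\tau f)' \, dx = \int_0^{g(L)} \big( (\tau f)(L) - (\tau f)(x_s) \big) \, ds \le g(L) \tau(L) f(L) = K z_0^{\pm 1} f(L).
\]
On the other hand, $e^V \ge 1$ implies that, almost everywhere,
\[
g \, (\tau f)' \ge m z^{\pm 1} f' + \tau' z^{\pm 1} f.
\]
As $\tau' z = \beta$ and $\tau'/z = 1/\alpha$, this proves \eqref{e:bv}.
\end{proof}

\section{Weighted energy estimate} \label{s:energy}

Here we prove Theorem \ref{t:energy}. By \eqref{e:soln} and the spectral theorem, $w$ belongs to $C^2(\R; L^2(\R)) \cap C^1(\R; H^1(\R))$ and satisfies $\beta \ddot w = (\alpha w')'$. Therefore $v := \dot w$ and $p := \alpha w'$ obey
\begin{equation} \label{e:system}
\beta \dot v = p', \qquad \dot p = \alpha v', \qquad v, \, p \in C^1(\R; L^2(\R)) \cap C(\R; H^1(\R)).
\end{equation}
In particular, $v$ and $p$ are absolutely continuous in $x$, even where the coefficients jump. Also, the integral of $v^2$, $vp$, or $p^2$ against a bounded function of $x$ may be differentiated in $t$ under the integral sign. The real and imaginary parts of $w$ share these properties and can be estimated separately, so we assume that $w$ is real.

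We start with the familiar outgoing boundary conditions.

\begin{lemma} \label{l:out}
For all $t \ge 0$,
\begin{equation} \label{e:out}
p(\pm L, t) = \mp z_0 v(\pm L, t).
\end{equation}
\end{lemma}

\begin{proof}
Put $c_0 := (\alpha_0/\beta_0)^{1/2}$ and $q_\pm := p \pm z_0 v$. On the half-line $\pm x > L$ the coefficients are constant, and \eqref{e:system} gives $\dot q_\pm = \pm c_0 q_\pm'$. Thus
\[
\frac{d}{dt} \int_{\pm x > L} q_\pm^2 \, dx = -c_0 \, q_\pm(\pm L, t)^2.
\]
The integral is nonnegative, nonincreasing, and zero at $t = 0$. So it vanishes for all $t \ge 0$, and hence so does $q_\pm(\pm L, t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:energy}]
We have $E = \frac12 \int_I (\beta v^2 + p^2/\alpha) \, dx$, so by \eqref{e:system} and \eqref{e:out},
\begin{equation} \label{e:flux}
\dot E = \int_I (vp)' \, dx = -z_0 v(L,t)^2 - z_0 v(-L,t)^2.
\end{equation}
Define
\begin{equation} \label{e:F}
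M := \int_I m \, (\beta/\alpha)^{1/2} \, v p \, dx, \qquad F := 2KE + M.
\end{equation}
Since $0 \le m \le K$ and $(\beta/\alpha)^{1/2} |vp| \le \frac12 (\beta v^2 + p^2/\alpha)$, we have $|M| \le KE$, that is,
\begin{equation} \label{e:equiv}
KE \le F \le 3KE.
\end{equation}
Differentiate $M$ using \eqref{e:system}, apply the two inequalities \eqref{e:bv} with $f = v^2$ and $f = p^2$ respectively, and then use \eqref{e:out}:
\begin{equation} \label{e:mult}
\begin{split}
\dot M &= \frac12 \int_I m z \, (v^2)' \, dx + \frac12 \int_I \frac{m}{z} \, (p^2)' \, dx \\
&\le \frac K2 \Big( z_0 v(L,t)^2 + \frac{p(L,t)^2}{z_0} \Big) - E = K z_0 v(L,t)^2 - E.
\end{split}
\end{equation}
Together, \eqref{e:flux}, \eqref{e:mult}, and \eqref{e:equiv} give $\dot F \le -E \le -F/(3K)$. Consequently
\[
K E(t) \le F(t) \le e^{-t/(3K)} F(0) \le 3K e^{-t/(3K)} E(0). \qedhere
\]
\end{proof}

\section{Convergence of the wave} \label{s:decay}

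\begin{proof}[Proof of Theorem \ref{t:main}]
The energy controls $w'$ and $\dot w$, so it remains to bound $w - w_\infty$. By \eqref{e:system}, \eqref{e:out}, and the fact that $w \in C^1(\R; H^1(\R))$,
\[
\frac{d}{dt} \int_I \beta v \, dx = p(L,t) - p(-L,t) = -z_0 \frac{d}{dt} \big( w(L,t) + w(-L,t) \big).
\]
Integrating from time zero, where $w_0(\pm L) = 0$, we obtain
\[
\int_I \beta v \, dx + z_0 \big( w(L,t) + w(-L,t) \big) = \int_\R \beta w_1 \, dx = 2 z_0 w_\infty.
\]
Hence, for every $x \in I$ and $t \ge 0$,
\[
2 \big( w(x,t) - w_\infty \big) = \int_{-L}^x w' \, dy - \int_x^L w' \, dy - \frac{1}{z_0} \int_I \beta v \, dy.
\]
By Cauchy--Schwarz, the right side is at most $C E(t)^{1/2}$ in absolute value. Here and below $C$ denotes constants depending only on $\alpha$, $\beta$, and $L$. Theorem \ref{t:energy} now yields
\[
\| w(\cdot,t) - w_\infty \|_{H^1(-L,L)} + \| \dot w(\cdot,t) \|_{L^2(-L,L)} \le C E(t)^{1/2} \le C e^{-t/(6K)} \big( \|w_0'\|_{L^2(\R)} + \|w_1\|_{L^2(\R)} \big).
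\]
Since $L > R_1$, this implies \eqref{e:led}.
\end{proof}

\appendix

\section{The domains of $H$ and $H^{1/2}$} \label{s:domain}

We use the representation theorems for quadratic forms \cite[Chapter VI, Theorems 2.1, 2.6, and 2.23]{ka}. They associate to each densely defined, closed, nonnegative symmetric form $Q$ on a Hilbert space a nonnegative self-adjoint operator $A$ with two properties. First, $u \in \D(A)$ and $Au = f$ if and only if $u \in \D(Q)$ and $Q(\varphi, u) = \langle \varphi, f \rangle$ for all $\varphi \in \D(Q)$. Second, $\D(A^{1/2}) = \D(Q)$ and $\|A^{1/2} u\|^2 = Q(u,u)$.

On $\mathcal H$, take $Q(\varphi, u) := \int_\R \alpha \, \overline{\varphi}' u' \, dx$ with $\D(Q) := H^1(\R)$. Because $\alpha$ and $\beta$ lie between positive constants, $(Q(u,u) + \|u\|_{\mathcal H}^2)^{1/2}$ is equivalent to the $H^1$ norm, so $Q$ is closed. Since $C_0^\infty(\R)$ is dense in $H^1(\R)$, the relation $Au = f$ says exactly that $u \in H^1(\R)$ and $-(\alpha u')' = \beta f$ as distributions. Thus $\D(A) = \{u \in H^1(\R) : \alpha u' \in H^1(\R)\}$, and this set equals $\D(H)$ because $H^1(\R) \subseteq L^\infty(\R)$. We conclude that $H = A$, which proves the assertions about $H$ made in Section \ref{s:intro}.

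\end{document}
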